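# Subquadratic Algorithms for Simplifying Polygonal Curves in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study optimal curve simplification in space. Given a polygonal curve of $n$ vertices in $\mathbb{R}^3$ and a tolerance $\varepsilon$, the task is to keep as few vertices as possible so that every new edge is within Euclidean Hausdorff distance $\varepsilon$ of the subcurve it replaces. The best previous algorithm, by Barequet, Chen, Daescu, Goodrich, and Snoeyink [SoCG 1998], takes $O(n^2\log n)$ time. We give an exact randomized algorithm of $O(n^{2-1/40+\delta})$ expected time, for any constant $\delta>0$. When the number of edges is prescribed and the tolerance is to be minimized, we obtain $O(n^{2-1/80+\delta})$ expected time in place of $O(n^2\log^3 n)$. To our knowledge, these are the first subquadratic algorithms for either problem in three dimensions. They need no assumption on the curve.

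## 1 Introduction

Let $P=(p_1,\dots,p_n)$ be a polygonal curve in $\mathbb{R}^3$. For $i<j$, the *error* of the shortcut $\overline{p_ip_j}$ is
$$\mathrm{err}(i,j)=\max_{i\le k\le j}\mathrm{dist}(p_k,\overline{p_ip_j}),$$
which equals the Hausdorff distance between the shortcut and the subcurve from $p_i$ to $p_j$. A *simplification* is a path of shortcuts from $p_1$ to $p_n$, and its error is the largest error of its shortcuts. The *min-# problem* asks for a simplification of error at most $\varepsilon$ with the fewest edges. The *min-$\varepsilon$ problem* asks for one of smallest error with at most a given number of edges.

Imai and Iri [14] solved the min-# problem in $O(n^3)$ time, by finding a shortest path in the graph of all shortcuts of error at most $\varepsilon$. In the plane, Melkman and O'Rourke [18] built this graph in $O(n^2\log n)$ time, and Chan and Chin [11] did so in $O(n^2)$ time. Agarwal and Varadarajan [4] represented the graph by bicliques and obtained $O(n^{4/3+\delta})$ time for planar versions under the $L_1$ and uniform metrics. Near-linear algorithms are known if the output may be suboptimal [2]. Whether optimal simplification is possible in near-linear time is Problem 24 in the list of Mitchell and O'Rourke [19].

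In $\mathbb{R}^3$, Barequet et al. [5] solved the min-# problem in $O(n^2\log n)$ time and the min-$\varepsilon$ problem in $O(n^2\log^3 n)$ time. We know of no later improvement; see also the overview in [22]. If the dimension $d$ is part of the input, the Strong Exponential Time Hypothesis excludes $n^{2-\delta}\mathrm{poly}(d)$ time [9], and cubic conditional lower bounds hold for other norms [8]. These results leave open whether the three-dimensional problem needs quadratic time.

We show that it does not; see Table 1. Our algorithms are always correct, and randomness affects only their running times. Here and below, $\delta>0$ is a constant that may be chosen as small as desired.

| Problem in $\mathbb{R}^3$ | Time | Source |
|---|---|---|
| min-# | $n^3$ | II [14] |
| | $n^2\log n$ | BCDGS [5] |
| | $n^{2-1/40+\delta}$ (expected) | Theorem 1 |
| min-$\varepsilon$ | $n^2\log^3 n$ | BCDGS [5] |
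| | $n^{2-1/80+\delta}$ (expected) | Theorem 2 |

*Table 1. Exact algorithms for the Euclidean error, up to constant factors.*

**Our approach.** The algorithms of [5, 11] describe the admissible directions at a vertex by a cone. In the plane this cone is a wedge. In space it can have $\Theta(n)$ faces, so merely writing down all cones takes quadratic time.

We keep only a sublinear number of constraints at each vertex, many of them found by sampling. An extremal bound shows that they eliminate almost all invalid shortcuts. We then turn all constraints into cones and cover the surviving shortcuts by bicliques, in the spirit of [4]. Finally, we test some survivors individually and reuse every failed test to eliminate others.

Our extremal bounds are spatial relatives of the bound of Pinchasi and Smorodinsky [20] on locally Delaunay graphs. Grouping points that few ranges separate goes back to spanning paths of low stabbing number [12]; Chan et al. [10] used a sampling form of this idea for diameter problems.

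**Outline.** Section 2 develops the range searching tools and the extremal bounds. Sections 3 and 4 treat the min-# and min-$\varepsilon$ problems, respectively. Section 5 discusses the limits of the method.

## 2 Preliminaries

We use the real RAM, where algebraic computations of constant size and degree take constant time. The notation $O^*(\cdot)$ hides factors of $n^\delta$. Preprocessing times are expected.

Fix $\varepsilon\ge0$, and let $B_k$ be the closed ball of radius $\varepsilon$ around $p_k$. We call $(i,j)$ *valid* if $\overline{p_ip_j}$ meets $B_k$ for all $i\le k\le j$. With respect to this segment, $B_k$ is *behind* $p_j$ if $p_j\notin B_k$ and $\langle p_k-p_j,\,p_i-p_j\rangle<0$. Being behind $p_i$ is defined symmetrically. The position of the foot of the perpendicular from $p_k$ gives the following.

**Observation 1.** *Let $p_i\ne p_j$. The segment $\overline{p_ip_j}$ misses $B_k$ if and only if its supporting line misses $B_k$ or $B_k$ is behind an endpoint. If the segment misses $B_k$ but the ray from $p_i$ through $p_j$ meets it, then $B_k$ is behind $p_j$.*

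**Range searching.** We rely on three known results.

**Lemma 1.** *Let $X$ be a set of $N$ points in $\mathbb{R}^3$. Consider semialgebraic ranges of constant complexity, described by $t=O(1)$ real parameters.*

1. *(Agarwal and Matoušek [3]) In $O^*(N)$ time one can build a partition tree of depth $O(\log N)$ whose nodes are subsets of $X$. Given a range $R$ and $1\le b\le N$, one finds in $O^*((N/b)^{2/3})$ time disjoint nodes that cover $X\cap R$. Each of them is contained in $R$ or is a maximal node of size at most $b$.*
2. *(Agarwal, Aronov, Ezra, and Zahl [1]) After $O^*(N^t)$ preprocessing, emptiness of $X\cap R$ can be decided in $O(\log N)$ time. With a binary tree of such structures, $X\cap R$ can therefore be reported in $O^*(1)$ time per point.*
3. *(Milnor and Thom; see [1, 6]) There are $O(N^t)$ distinct sets $X\cap R$.*

We also use an elementary sampling fact.

**Observation 2.** *If two subsets of an $N$-element set differ in more than $N/s$ elements, then a random sample of $\lceil cs\ln n\rceil$ elements distinguishes them with probability at least $1-n^{-c}$.*

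We apply this to polynomially many subsets, and a failure only causes polynomial extra work. With $c$ large enough, failures do not affect our expected bounds, so we ignore them.

**Lemma 2.** *After $O^*(n^{5/3})$ preprocessing, given $i$, $j$, and an interval of indices, we can find the first or the last index $k$ of the interval, if any, such that*

1. *$\overline{p_ip_j}$ misses $B_k$, in $O^*(n^{2/3})$ time;*
2. *$B_k$ is behind $p_j$ (or $p_i$), in $O^*(1)$ time.*

*Proof.* For (1), build a binary tree on the indices and apply Lemma 1(1) at each node. The query range consists of the points farther than $\varepsilon$ from the segment.

For (2), build one partition tree on all vertices. For every $k$, decompose the set of vertices outside $B_k$ into $O^*(n^{2/3})$ nodes, and add $k$ to a list at each of these nodes. The lists of the $O(\log n)$ nodes containing $p_j$ then hold exactly the indices $k$ with $p_j\notin B_k$.

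Store each list in a binary tree ordered by index. At every node of that tree, keep a structure for extreme-point queries on the corresponding points $p_k$ [13]. The remaining condition $\langle p_k-p_j,p_i-p_j\rangle<0$ is linear in $p_k$, so polylogarithmically many extreme-point queries suffice. ∎

**Conflict-free graphs.** Consider a bipartite graph whose vertices are labeled points of $\mathbb{R}^3$, which may coincide. Suppose every edge $xy$ comes with a closed halfspace $h_{xy}$ containing $x$ and $y$. We call the graph *conflict-free* if no $h_{xy}$ contains another neighbor of $x$ or of $y$.

We need a theorem of Janzer, Janzer, Methuku, and Tardos [15], which sharpens a result of Marcus and Tardos [17]. Take $L$ cyclic orders on subsets of $L$ symbols, such that any two of them list their common symbols in opposite cyclic order. Then their total length is $O(L^{3/2})$.

**Lemma 3.** *Let $G$ be a conflict-free graph with sides $X$ and $Y$.*

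1. *$G$ contains no $K_{3,3}$.*
2. *Suppose $|X|,|Y|\le L$, and the endpoints of every edge are distinct points on the boundary of its halfspace. Then $G$ has $O(L^{3/2})$ edges.*

*Proof.* (1) In a $K_{3,3}$, each edge $xy$ has an affine function $f_{xy}$ that is positive at $x$ and $y$ and negative at the other four points. This survives a small perturbation, so assume that no four of the six points are coplanar.

The affine dependences, namely the vectors $\lambda$ with $\sum_p\lambda_p=0$ and $\sum_p\lambda_pp=0$, form a plane. No nonzero dependence has two zero coordinates. Rotate a dependence without zero coordinates to its negative. The signs change one at a time.

Consider the number of positive coordinates in $X$ minus the number in $Y$. It changes by one at each sign change and ends at the negative of its initial value. Hence some $\lambda$ without zero coordinates has equally many positive coordinates on both sides. This common number is $1$ or $2$, because the coordinates sum to zero. After negating $\lambda$ if necessary, it is positive at exactly one $x\in X$ and one $y\in Y$. Then all terms of $\sum_p\lambda_pf_{xy}(p)$ are positive, although the sum is zero.

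(2) Each edge $xy$ lies in a plane that has all other neighbors of $x$ and $y$ strictly on one side. This also survives a small perturbation, so again assume that no four points are coplanar.

If $x\in X$ has at least three neighbors, they span a pointed cone at $x$, and each lies on its own extreme ray. This orders them cyclically, with $y_1,y_2,y_3$ in order exactly when $\det(y_1-x,y_2-x,y_3-x)>0$.

Let $x$ and $x'$ have common neighbors $y_1,y_2,y_3$. We claim that $x$ and $x'$ lie on opposite sides of the plane $y_1y_2y_3$. Otherwise, $x$ and $x'$ have opposite signs in the affine dependence of the five points. Two of the other points have equal signs, so we may assume that $y_2$, $y_3$, and $x'$ have the same sign. Some affine function vanishes at $x$ and $y_1$ and is positive at these three points. This contradicts the dependence.

Thus any two of the cyclic orders are opposite on their common symbols, and the theorem of [15] applies. ∎

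Now let $F\subseteq X\times Y$ be arbitrary, with a fixed closed halfspace $h_{xy}\ni x,y$ for each $xy\in F$. Draw $s$ elements of $X$ and $s^3$ elements of $Y$, uniformly and independently. We say that $xy\in F$ is *covered* in either of two cases:

- $y\in h_{xy'}$ for a drawn $y'$ with $xy'\in F$;
- $x\in h_{x'y}$ for a drawn $x'$ with $x'y\in F$.

**Lemma 4.** *The expected number of uncovered elements of $F$ is $O(|X||Y|/s)$.*

*Proof.* Draw one more element from each side, and form the $(s+1)\times(s^3+1)$ table of all drawn pairs. Mark an entry if it belongs to $F$ and is not covered by the other $s$ rows and the other $s^3$ columns.

The marked entries form a conflict-free graph. By Lemma 3(1) and the Kővári–Sós–Turán theorem [16], there are $O(s\cdot(s^3)^{2/3}+s^3)=O(s^3)$ of them. By symmetry, every entry is marked with probability $O(1/s)$. For the entry formed by the two extra elements, this probability is the expected number of uncovered elements divided by $|X||Y|$. ∎

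## 3 The Min-# Problem

Most of this section concerns the following *split problem*. The indices are divided into the *rows* $A=\{1,\dots,m\}$ and the *columns* $C=\{m+1,\dots,n\}$, and the rows have distinct ranks. For every column $j$, we want the row $i$ of smallest rank such that $(i,j)$ is valid, if there is one. We set
$$r=\lceil n^{1/40}\rceil$$
and solve the split problem in $O^*(n^2/r)$ expected time.

Shortcuts of length zero are easy to handle. For each location $z$ of a vertex, use Lemma 2(1) to find the last row and the first column whose balls miss $z$. A shortcut with $p_i=p_j=z$ is valid exactly when $[i,j]$ contains neither of these indices. This takes $O^*(n^{5/3})$ time in total. From now on, a *pair* is an element $(i,j)$ of $A\times C$ with $p_i\neq p_j$.

**An overview.** In Section 3.1 we give each vertex some convex sets in which the other endpoint of a valid shortcut must lie. Most of them are cones with their apex at the vertex. Cones are convenient because they are essentially planar: cutting one repeatedly by planes through its apex creates only linearly many faces and edges in total. Section 3.2 turns the remaining sets into cones. Section 3.3 lists $O^*(n^2/r)$ pairs that suffice to determine all answers, and Section 3.4 tests them. The proof of one lemma is deferred to Section 3.5.

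### 3.1 Collecting constraints

A *constraint* of a vertex $v$ consists of a closed convex set $K$ of constant complexity and an index $k$. It *rejects* a pair $(i,j)$ with $v\in\{i,j\}$ if $i\le k\le j$ and the other endpoint of the pair is outside $K$.

If $k$ and $v$ are on the same side of the split, the condition $i\le k\le j$ holds for all pairs of $v$ or for none. In the former case we call the constraint *permanent*, and in the latter we drop it. If $k$ is on the other side, the constraint is *delayed*.

We use two types of constraints. In a *cone*, $K$ is a convex cone with apex $p_v$. In a *shield*, $p_v\notin K$, and $K$ is either a halfspace containing $B_k$ or the *shadow*
$$\{x:\ \overline{p_vx}\text{ meets }B_k\}.$$
A ray from $p_v$ that enters a shield never leaves it. Therefore shields reject only invalid pairs.

Suppose the segment of a pair $e$ misses $B_k$. Let $q$ be its point nearest to $p_k$, and let $u$ be the unit vector from $q$ towards $p_k$. Define
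$$h(e,k)=\{x:\langle u,x-q\rangle\le0\},\qquad K(e,k)=\{x:\langle u,x-p_k\rangle\ge-\varepsilon\}.$$
These halfspaces are disjoint. The first contains the segment and the second contains $B_k$.

Partition $A$ into *small blocks* of $r^5$ consecutive indices and, separately, into *large blocks* of $\lceil n/r^4\rceil$ consecutive indices. The last block of each partition may be shorter. We apply three rules.

**Rule 1.** Row $i$ receives the shadow of $B_k$ for every $k>i$ in its small block. It also receives the cone of rays from $p_i$ that meet $B_k$, for every $k>i$ in its large block. These constraints have index $k$. Balls containing $p_i$ are skipped.

**Rule 2.** For each large block $I$, let $F_I$ consist of the pairs $e\in I\times C$ whose segment misses some $B_k$ with $k\in A$ after $I$. Let $k(e)$ be the first such index, and let $h_e=h(e,k(e))$. Draw $r$ rows of $I$ and $r^3$ columns. For every $e\in F_I$ whose column was drawn, give its row the shield $K(e,k(e))$ with index $k(e)$. For every $e\in F_I$ whose row was drawn, give this shield to its column.

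**Rule 3.** For each small block $I$, proceed as in Rule 2, with two changes. First, $F_I$ and $k(e)$ are defined using only balls that are behind the column endpoint $p_j$ of $e$, so that $q=p_j$. Second, the column receives a cone instead of the shield. The cone has apex $p_j$ and is generated by a cube circumscribed about $B_{k(e)}$ with a face orthogonal to $u$. This cube lies in $K(e,k(e))$, so the cone meets $h_e$ only in its apex.

We then apply the three rules to the reversed curve, which exchanges the roles of rows and columns.

**Lemma 5.** *The rules take $O^*(n^2/r)$ time and give each vertex $O(r^5)$ shields and $O(n/r^4)$ cones. All delayed constraints are polyhedral. No valid pair is rejected, and the expected number of invalid pairs that are not rejected is $O(n^2/r)$.*

*Proof.* There are $O(r^4)$ large blocks and $O(n/r^5)$ small blocks, which gives the stated numbers of constraints. Only Rule 1 produces curved sets, and its constraints are permanent. Rule 2 needs $O(nr^5)$ queries of Lemma 2(1), and Rule 3 needs $O(nr^3+n^2/r^4)$ queries of Lemma 2(2). Every cone contains the ball of its index, and that ball avoids the apex. Hence no cone rejects a valid pair.

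A pair of $F_I$ that is covered, in the sense of Lemma 4, is rejected. Indeed, every index $k(e)$ lies between $I$ and $C$, and the constraint obtained from $e$ excludes every point of $h_e$ other than its own vertex. By Lemma 4, the sets $F_I$ contain $O(n^2/r)$ uncovered pairs in total, in expectation.

It remains to show that every invalid pair $(i,j)$ is rejected by Rule 1 or belongs to some $F_I$. Let its segment miss $B_k$, where $i<k<j$. By symmetry, assume $k\in A$.

- If $k$ is in a later large block than $i$, the pair belongs to a set of Rule 2.
- If not, and the ray from $p_i$ through $p_j$ misses $B_k$, a cone of Rule 1 rejects the pair.
- Otherwise $B_k$ is behind $p_j$, by Observation 1. If $k$ is in the small block of $i$, a shadow rejects the pair. If $k$ is in a later small block, the pair belongs to a set of Rule 3. ∎

### 3.2 Replacing shields by cones

If we replace a shield by the cone it generates, we no longer reject the points between the vertex and the shield. We will reject these pairs from their other endpoint. To keep the number of new constraints small, we first approximate every shield by a member of a small common family.

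We describe the procedure for the shields of the rows; those of the columns are treated symmetrically. Draw $O(r^6\log n)$ random columns. Put two shields in the same *class* if they satisfy three conditions:

- both are shadows or both are halfspaces;
- their indices are on the same side of the split;
- they contain the same sampled vertices.

A shadow has six parameters and a halfspace has fewer. By Lemma 1(3), the number of classes is $O^*(r^{36})=O^*(n/r^4)$. In each class, choose a *leader* $(K^\circ,k^\circ)$ whose index is nearest to the split. Let $\Omega$ be a box containing $P$. We take three steps.

1. For every shield $(K,k)$ of a row $i$, with leader $(K^\circ,k^\circ)$, mark $(i,j)$ as *exceptional* for each column $j$ with $p_j$ in the symmetric difference of $K$ and $K^\circ$.
2. Replace this shield by the cone with apex $p_i$ generated by $K\cap K^\circ\cap\Omega$, keeping the index $k$. The cone is closed, since the generating set is compact and avoids $p_i$. If that set is empty, the cone is $\{p_i\}$.
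3. For every leader $(K^\circ,k^\circ)$ and every column $j$ with $p_j\notin K^\circ$, choose a closed halfspace $H$ that has $p_j$ on its boundary and $K^\circ$ in its interior. Give $j$ the cone $H$ with index $k^\circ$.

**Lemma 6.** *The procedure takes $O^*(n^2/r)$ expected time and marks $O(n^2/r)$ pairs in expectation. Afterwards, each vertex has $O^*(n/r^4)$ cones, and the delayed ones are polyhedral. An unmarked valid pair is rejected by no cone. An unmarked pair that was rejected by a shield is rejected by some cone.*

*Proof.* There are $O(nr^5)$ shields, so the classes can be computed in $O^*(nr^{11})$ time. By Observation 2, a shield differs from its leader on at most $n/r^6$ columns. Lemma 1(1) reports these in $O^*(n^{2/3}+n/r^6)$ time per shield. Step 3 adds at most one cone per class to each vertex. A delayed shield and its leader are halfspaces, so Step 2 turns it into a polyhedral cone.

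Let $(i,j)$ be valid and unmarked. Consider a shield $(K,k)$ of $i$ with $i\le k\le j$. We have $p_j\in K$, hence $p_j\in K^\circ$, and so $p_j$ lies in the cone of Step 2. Next consider a halfspace $H$ given to $j$ in Step 3, with $i\le k^\circ\le j$. The segment starts at $p_j\in\partial H$ and meets $B_{k^\circ}$, which lies in the interior of $H$. Thus $p_i\in H$.

Now let $(i,j)$ be unmarked and rejected by a shield $(K,k)$ of $i$. Then $p_j$ lies in neither $K$ nor $K^\circ$. Suppose the cone of Step 2 does not reject the pair. The ray from $p_i$ through $p_j$ then contains a point $x\in K\cap K^\circ$. Since the ray cannot leave $K$, the point $p_j$ lies strictly between $p_i$ and $x$.

The halfspace $H$ that $j$ received from this leader has $x$ in its interior and $p_j$ on its boundary. Therefore $p_i\notin H$. Moreover, $k^\circ$ is on the same side as $k$ and at least as near to the split, so $i\le k^\circ\le j$. Hence $H$ rejects the pair. ∎

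### 3.3 Listing the candidates

All constraints are now cones. The next lemma, proved in Section 3.5, describes their effect compactly.

**Lemma 7.** *In $O^*(n^2/r)$ expected time we can compute*

- *a family of sets of columns, called groups, with each column in $O(\log n)$ groups;*
- *for every row, a list of groups that it accepts;*
- *a list of further elements of $A\times C$ marked as exceptional.*

*For every unmarked $(i,j)\in A\times C$, row $i$ accepts a group containing $j$ if and only if $p_i\ne p_j$ and no cone of $i$ rejects $(i,j)$.*

We apply the lemma also to the reversed curve, so that columns accept groups of rows. For a row group $G$ and a column group $G'$, form the biclique
$$\{i\in G: i\text{ accepts }G'\}\times\{j\in G': j\text{ accepts }G\}.$$
Each entry of an acceptance list contributes its vertex to $O(\log n)$ bicliques. Thus the sides of all bicliques can be assembled, with their rows sorted by rank, in $O^*(n^2/r)$ expected time. Each pair belongs to $O(\log^2 n)$ bicliques.

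A pair is a *candidate* if it is exceptional or belongs to a biclique. By Lemmas 5–7, all valid pairs are candidates, and the expected number of invalid candidates is $O^*(n^2/r)$.

There may still be quadratically many valid candidates. Draw $r$ random rows and test them against every column by Lemma 2(1). Let $\rho_j$ be the smallest rank of a drawn row that is valid for $j$, or $\infty$ if there is none. The $s$-th best valid row for $j$ has rank below $\rho_j$ with probability at most $(1-s/n)^r$. Summing over $s$ shows that $O(n/r)$ valid rows have rank below $\rho_j$, in expectation.

Let $E$ consist of the candidates $(i,j)$ whose row has rank below $\rho_j$. Its expected size is $O^*(n^2/r)$. We list it within this time bound by scanning the exceptional pairs and, for each column of each biclique, a prefix of the sorted rows.

### 3.4 Testing the candidates

We first use Lemma 2(2) to delete from $E$ every pair $(i,j)$ for which some $B_k$ with $i<k<j$ is behind an endpoint. By Observation 1, a remaining pair is valid exactly when its supporting line meets all intermediate balls.

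**Testing one line.** For every power of two $L$, cut each of $A$ and $C$ into *$L$-blocks* of $L$ consecutive indices, starting at the split. By binary expansion, the indices strictly between a row $i$ and a column $j$ form a disjoint union of blocks, at most two for each $L$. The $L$-blocks in this union lie strictly between the $L$-blocks of $i$ and $j$.

Let $b=\lceil n^{3/10}\rceil$. For each block we build the partition tree of Lemma 1(1). On its maximal nodes of size at most $b$ we build the structure of Lemma 1(2), for the ranges $\{x:\mathrm{dist}(x,\ell)>\varepsilon\}$ with $\ell$ a line. Lines have four parameters, so all of this takes $O^*(nb^3)=O^*(n^{19/10})$ time. Given a line and an $L$-block, we can now find a missed ball, or learn that there is none, in $O^*(1+(L/b)^{2/3})$ time.

To *test* a pair $e$, we query its blocks in order of increasing $L$ until we find a missed ball. If we find one, we call the current $L$ the *scale* of $e$. We then choose a closed halfspace $g_e$ that is disjoint from this ball and has the line of $e$ on its boundary. Once the structures are built, the scale and $g_e$ depend only on $e$. A test that fails at scale $L$ costs $O^*(1+(L/b)^{2/3})$, and a successful test costs $O^*(n^{2/3})$.

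**Reusing failures.** We go through $E$ in random order. When the test of $e=(i,j)$ fails at scale $L$, let $I$ and $J$ be the $L$-blocks of $i$ and $j$. We store $g_e$ in two caches, labeled $(i,J)$ and $(j,I)$. The missed ball has its index between $I$ and $J$, so every pair of $I\times J$ with both endpoints in $g_e$ is invalid.

We skip a pair $(i,j)$ without testing it in any of the following cases:

- a valid row of smaller rank is already known for $j$;
- $p_j$ lies in a halfspace of a cache $(i,J)$ with $j\in J$;
- $p_i$ lies in a halfspace of a cache $(j,I)$ with $i\in I$.

Only $O(\log n)$ caches are involved. By duality, searching a cache amounts to $O(1)$ extreme-point queries in three dimensions. With the logarithmic method [7], searches and insertions take $O^*(1)$ amortized time.

At the end, the answer for $j$ is the best row that passed a test. If there is none, it is the row of rank $\rho_j$, or there is no valid row when $\rho_j=\infty$.

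**Lemma 8.** *The expected number of tests that fail at scale $L$ is $O^*(n^2/\sqrt L)$.*

*Proof.* Fix $L$-blocks $I\subseteq A$ and $J\subseteq C$. At any moment, let $U$ be the set of unprocessed pairs of $E\cap(I\times J)$ that have scale $L$ and would not be skipped. This set only shrinks. Given the past, and given that the next pair belongs to $U$, that pair is uniformly distributed in $U$.

Draw an arrow from $e$ to another pair $e'\in U$ if they share a vertex and both endpoints of $e'$ lie in $g_e$. Testing $e$ removes $e$ and all its out-neighbors from $U$. A subset of $U$ that spans no arrow is a conflict-free graph as in Lemma 3(2), so its size is at most some $\alpha=O(L^{3/2})$.

If the average out-degree is $D$, Turán's theorem gives $\alpha\ge|U|/(1+2D)$. A test of a pair of $U$ therefore removes at least $1+D\ge|U|/(2\alpha)$ pairs in expectation. After $s$ such tests, $U$ is nonempty with probability at most $L^2(1-1/(2\alpha))^s$. Hence the expected number of these tests is $O(\alpha\log n)$. There are $O((n/L)^2)$ choices of $I$ and $J$. ∎

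Failed tests of scale at most $b$ cost $O^*(|E|)$ in total. By Lemma 8, the other failed tests have expected cost
$$\sum_{L>b}O^*\!\left(\frac{n^2}{\sqrt L}\Big(\frac Lb\Big)^{2/3}\right)=O^*\!\left(\frac{n^{13/6}}{b^{2/3}}\right)=O^*(n^{59/30}),$$
where $L$ ranges over the powers of two up to $n$.

A valid pair is tested only if its row is better than those of all earlier valid pairs of its column. In random order this happens $O(\log n)$ times per column in expectation, for a total cost of $O^*(n^{5/3})$. Since $59/30<79/40$, the split problem is solved in $O^*(n^{79/40})$ expected time.

**Theorem 1.** *For a polygonal curve of $n$ vertices in $\mathbb{R}^3$, the min-# problem can be solved in $O(n^{2-1/40+\delta})$ expected time.*

*Proof.* Let $d(j)$ be the fewest valid shortcuts on a path from $p_1$ to $p_j$. Then $d(1)=0$, and $d(j)=1+\min\{d(i):i<j,\ (i,j)\text{ valid}\}$ for $j>1$. We evaluate this recurrence by divide and conquer, keeping a tentative value and a predecessor for every vertex.

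When we start on an interval of indices, all predecessors before it have been taken into account. We first finish its left half recursively. We then rank that half by $d$, solve the split problem between the two halves, and update the right half. Finally, we finish the right half recursively. The expected time satisfies $T(n)=2T(n/2)+O(n^{79/40+\delta})$, which gives the bound. The predecessors yield an optimal simplification. ∎

### 3.5 Proving Lemma 7

Let $\sigma=O^*(n/r^4)$ bound the number of cones of a row. The six faces of a cube cover all directions. We treat each face separately and combine the outputs.

Let $Q=[-1,1]^2$. For the face in the positive $x$-direction, the *lift* of a set $Z\subseteq Q$ at row $i$ is
$$\{p_i+\lambda(1,y,z):\ \lambda>0,\ (y,z)\in Z\}.$$
Within the lift of $Q$, every cone of $i$ is the lift of a compact convex set, which we call its *section*.

We describe a convex subset of $Q$ by its boundary *arcs*. An arc is a maximal straight segment or a strictly convex piece of the boundary of one section. A set that is a point or a segment counts as one arc.

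**Removing the delays.** Renumber the columns as $1,2,\dots$, and let $M$ be the smallest power of two greater than $|C|$. Fix a row $i$. For $j<M$, let $S(j)$ be the intersection of $Q$, the permanent sections, and the delayed sections with index at most $j$. We add an empty delayed section at time $M$, so that $S(M)=\emptyset$. Our task is to describe the columns $j$ with $p_j$ in the lift of $S(j)$.

The intersection of the permanent sections is bounded by envelopes of algebraic arcs of constant degree. It has $O^*(\sigma)$ arcs and can be computed in $O^*(\sigma)$ time [21].

The delayed sections contribute $O(\sigma)$ halfplanes, which we insert in order. An insertion *destroys* the arcs not contained in the halfplane. It creates $O(1)$ arcs, namely a new edge and the remnants of the arcs that it cuts. We find the destroyed arcs by locating an extreme point with binary search and walking from it in both directions. Hence only $O^*(\sigma)$ arcs ever exist, and their lifetimes can be computed in $O^*(\sigma)$ time.

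Consider the complete binary tree of intervals on $[1,M]$. Let $T$ be a left child and $T'$ its sibling, and define
$$R_{i,T}=S(\max T)\setminus S(\max T').$$
We claim that $S(j)$ is the union of the sets $R_{i,T}$ with $j\in T$. Each of these sets is contained in $S(j)$. Conversely, let $x\in S(j)$, and let $t<M$ be the last time with $x\in S(t)$. The maximal tree interval $T$ with $j\in T\subseteq[1,t]$ is a left child, and $\max T\le t<\max T'$. Thus $x\in R_{i,T}$.

Let $H_{i,T}$ be the intersection of $Q$ with the halfplanes inserted during $T'$. Let $K_{i,T}$ be the convex hull of the arcs of $S(\max T)$ that are destroyed during $T'$. Then
$$R_{i,T}=K_{i,T}\setminus H_{i,T}.$$
The right side is contained in the left, because $K_{i,T}\subseteq S(\max T)$. For the converse, let $x\in R_{i,T}$, and take an inserted halfplane that excludes $x$. The line through $x$ parallel to its boundary meets $S(\max T)$ in a segment. Both ends of that segment lie on destroyed arcs, so $x\in K_{i,T}$.

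Call $i$ *active* at $T$ if $K_{i,T}\ne\emptyset$. In that case let $\sigma_{i,T}\ge1$ be the total number of arcs of $K_{i,T}$ and $H_{i,T}$, and otherwise let $\sigma_{i,T}=0$. The boundary of $K_{i,T}$ consists of destroyed arcs and chords between consecutive ones. On one level of the tree, each arc and each halfplane is used for at most one $T$. Therefore
$$\sum_T\sigma_{i,T}=O^*(\sigma),\tag{1}$$
and the sets of row $i$ at all its active intervals can be built in $O^*(\sigma)$ time.

**Two geometric lemmas.** The first is a version of the Dobkin–Kirkpatrick hierarchy [13].

**Lemma 9.** *Let $K\subseteq Q$ be a compact convex set with at most $s$ arcs, where $1\le s\le n^{O(1)}$. In $O^*(s)$ time we can cover $Q$ by $O(s)$ closed, possibly degenerate triangles in $Q$, called cells, with the following properties. Every line meets $O(\log n)$ cells. The cells containing a point can be listed in $O(\log n)$ time. For every cell $\Delta$, the set $\Delta\cap K$ is empty, a point, a segment, $\Delta$ itself, or the intersection of $\Delta$ with one section.*

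*Proof.* If $K$ has no interior, split $Q$ into two triangles. Otherwise, cut $\partial K$ into at most four monotone chains at extreme points in the axis directions, never cutting inside a straight arc. The *triangle of a chain* is bounded by its chord and the one-sided tangents at its ends. Split every chain recursively at its middle breakpoint until single arcs remain. The triangles of the two halves lie in the triangle of their parent.

The triangles of single arcs are cells. For every longer chain, triangulate the part of its triangle outside those of its halves, respecting the chords. This gives $O(1)$ further cells. Treat the part of $Q$ outside the top triangles likewise. Each further cell lies in $K$ or has its interior disjoint from $K$, which proves the last property.

It remains to show that a line meets $O(1)$ triangles on each level of the recursion. In a rotated frame, a monotone chain is the graph of a convex function. On one level, the tangents form a convex piecewise linear function that agrees with the chain at the breakpoints. A nonvertical line is on or above this function over an interval.

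Consider a triangle whose horizontal extent contains no end of that interval. If its extent is outside the interval, the line passes below it. If its extent is inside, the line passes above it or through an end of its chord. A line contains at most two breakpoints, so it meets $O(1)$ triangles. A vertical line meets at most two. Descending through the levels also lists the cells containing a given point. ∎

**Lemma 10.** *Consider $N$ convex polytopes of constant complexity in $\mathbb{R}^3$, such that every line meets at most $\kappa$ of them. Suppose each comes with a closed semialgebraic subset of constant complexity. Then the points of $\mathbb{R}^3$ have $O(1+N\kappa^2)$ distinct membership patterns with respect to these $2N$ sets.*

*Proof.* If two polytopes intersect, then an edge or vertex of one meets the other, as a vertex of their intersection shows. Hence $O(N\kappa)$ pairs intersect. If three polytopes intersect, then an edge or vertex of the intersection of the first two meets the third, or an edge or vertex of the third meets both others. Either case accounts for $O(N\kappa^2)$ triples.

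Choose one point of every pattern. For each of the $2N$ sets, let its *wall* consist of the points at distance exactly $\eta$ from it. For small $\eta>0$, no chosen point lies on a wall, and any two chosen points are separated by a wall. By compactness, we may also assume that two or three walls intersect only if their polytopes do.

Write $b_s$ for the $s$-th Betti number. By Alexander duality, the complement of the walls has $1+b_2(\bigcup W)$ components. The Mayer–Vietoris inequality [6, Proposition 7.33] gives
$$b_2\Big(\bigcup W\Big)\le\sum b_2(W)+\sum b_1(W\cap W')+\sum b_0(W\cap W'\cap W''),$$
with sums over single walls, pairs, and triples. Every term is $O(1)$ because walls have constant complexity, and only $O(N\kappa^2)$ terms are nonzero. ∎

**Forming the groups.** Fix $T$ with $a_T\ge1$ active rows, and let $\sigma_T=\sum_i\sigma_{i,T}$. For each active row $i$, apply Lemma 9 to $K=K_{i,T}$ and to $K=H_{i,T}$. Lift all the resulting sets $\Delta$ and $\Delta\cap K$. We say that $i$ *separates* two columns if one of these lifts contains exactly one of their two vertices.

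Draw $O(r\log n)$ active rows at random. Partition the columns of $T$ into maximal sets that no drawn row separates. By Lemma 9, this takes $O^*(r|T|)$ time.

To count the parts, truncate the lifts to a compact range of positive values of $\lambda$, wide enough that no membership of a column changes. The lifted cells become polytopes. A line in space corresponds to part of a line, or to a point, in the square of each row. It therefore meets $O^*(r)$ of the lifted cells of the drawn rows. The expected number of these cells is $O^*(r\sigma_T/a_T)$. By Lemma 10, the expected number of parts is $O^*(r^3\sigma_T/a_T)$.

Cut each part into as few *groups* of at most $r$ columns as possible, and choose a representative in each group. The expected number of groups of $T$ is
$$O^*(r^3\sigma_T/a_T+|T|/r).\tag{2}$$
By Observation 2, at most $n/r$ active rows separate a given column from its representative.

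**Accepting groups.** For an active row $i$ and a group with representative $j_0$, let $i$ accept the group if $p_{j_0}$ lies in the lift of $R_{i,T}$.

We must also find the columns for which this decision may be wrong. For each of $K=K_{i,T}$ and $K=H_{i,T}$, find a cell $\Delta$ whose lift contains $p_{j_0}$. Of the lifts of $\Delta\cap K$ and $\Delta\setminus K$, take the one that contains $p_{j_0}$. If there is no such cell, take the complement of the lift of $Q$. Mark $(i,j)$ as exceptional for every column $j$ of the group with $p_j$ outside the set taken.

Each such set belongs to one of $O(1)$ families with at most $20$ parameters. Three describe $p_i$ and six describe $\Delta$. The rest describe a segment or a curved cone, and a curved cone is determined by $p_i$, $\varepsilon$, and at most three further vertices. After $O^*(r^{20})$ preprocessing per group, Lemma 1(2) reports the exceptional columns in $O^*(1)$ time per query and per column. Over all groups, the preprocessing takes $O^*(nr^{20})=O^*(n^{3/2})$ time.

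If $(i,j)$ is unmarked, then for every $T\ni j$, row $i$ accepts the group of $j$ exactly when $p_j$ is in the lift of $R_{i,T}$. Since these sets have union $S(j)$, the equivalence in Lemma 7 follows. Each column belongs to at most one group per level and face.

We mark $(i,j)$ only if $i$ separates $j$ from its representative, so $T$ produces $O(n|T|/r)$ marks. Multiplying (2) by $a_T$ shows that the expected remaining work for $T$ is $O^*(r^3\sigma_T+n|T|/r)$. By (1), its sum over all $T$ is
$$O^*(r^3n\sigma+n^2/r)=O^*(n^2/r).$$
The proof of Lemma 7 is complete.

## 4 The Min-$\varepsilon$ Problem

Suppose at most $\mu\ge1$ edges are allowed. Write $d_\varepsilon$ for the function $d$ in the proof of Theorem 1, and call $\varepsilon$ *feasible* if $d_\varepsilon(n)\le\mu$. If $0$ is feasible, we are done. Otherwise we maintain an infeasible value $\varepsilon_0$ and a feasible value $\varepsilon_1$, initially $0$ and $\mathrm{err}(1,n)$. We will shrink the interval until $d_\varepsilon$ is the same for all $\varepsilon\in[\varepsilon_0,\varepsilon_1)$. At that point $\varepsilon_1$ is the optimum.

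A *probe* runs the algorithm of Theorem 1 at a value in $(\varepsilon_0,\varepsilon_1)$ and moves one end of the interval there. Given a multiset of at most $n^2$ values, we can repeatedly probe a uniformly random member that is still in the open interval. As in randomized selection, none remains after an expected $O(\log n)$ probes.

We also run our algorithms at $\varepsilon_1^-$, where validity means $\mathrm{err}(i,j)<\varepsilon_1$. For this we set $\varepsilon=\varepsilon_1-\eta$ with $\eta$ infinitesimal. Every constraint, arc, and cell is determined by $\varepsilon$ and $O(1)$ vertices, so each comparison can be resolved for $\eta\to0^+$ in constant time. The structures of Lemma 1 are still built over the reals, since $\varepsilon$ is either a query parameter or enters only through the predicate $\mathrm{dist}\ge\varepsilon_1$.

Divide the indices into *stages* of $w=\lceil n^{79/80}\rceil$ consecutive indices.

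**Shortcuts within a stage.** The algorithm of Barequet et al. [5] finds all valid shortcuts of a curve of $w$ vertices in $O(w^2\log w)$ time. Run it on every stage at $\varepsilon_0$ and, in the same symbolic way, at $\varepsilon_1^-$. The difference between the outputs consists of the shortcuts within stages whose errors lie in $(\varepsilon_0,\varepsilon_1)$. We choose one at random, compute its error, probe it, and repeat until none is left. This takes $O^*(nw+n^{79/40})$ expected time.

**Shortcuts entering a stage.** The function $d_\varepsilon$ is now independent of $\varepsilon\in[\varepsilon_0,\varepsilon_1)$ on the first stage. We process the other stages from left to right. Suppose the values $d(i)$ are fixed for all $i$ before the current stage $J$. For $j\in J$ and integers $0\le v<n$, define
$$f_\varepsilon(j)=\min\{d(i): i\text{ before }J,\ \mathrm{err}(i,j)\le\varepsilon\},$$
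$$\beta(j,v)=\min\{\mathrm{err}(i,j): i\text{ before }J,\ d(i)\le v\},$$
where $f_\varepsilon(j)=n$ if its set is empty. Then $\beta(j,v)\in(\varepsilon_0,\varepsilon_1)$ exactly when
$$f_{\varepsilon_1^-}(j)\le v<f_{\varepsilon_0}(j).$$
Two split problems give $f_{\varepsilon_0}$ and $f_{\varepsilon_1^-}$ on $J$, so we can draw such a combination $(j,v)$ uniformly.

To compute $\beta(j,v)$, scan the eligible indices $i$ in random order. Decide whether $i$ strictly improves the current minimum with the structure of Lemma 2(1), which allows the radius to be given with the query. If it does, compute $\mathrm{err}(i,j)$ directly. There are $O(\log n)$ improvements in expectation, so the scan takes $O^*(n^{5/3})$ expected time.

We probe $\beta(j,v)$ and repeat. After an expected $O(\log n)$ rounds, $f_\varepsilon$ is independent of $\varepsilon\in[\varepsilon_0,\varepsilon_1)$. So are the valid shortcuts within $J$, and hence so is $d_\varepsilon$ on $J$. The total expected time is
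$$O^*\big(nw+(n/w)\,n^{79/40}\big)=O^*(n^{159/80}).$$
A last run of Theorem 1 at $\varepsilon_1$ returns the simplification. We have shown the following.

**Theorem 2.** *For a polygonal curve of $n$ vertices in $\mathbb{R}^3$, the min-$\varepsilon$ problem can be solved in $O(n^{2-1/80+\delta})$ expected time.*

## 5 Concluding Remarks

**Vertex costs.** The split problem allows arbitrary ranks. Theorem 1 therefore also holds when the vertices have costs and the total cost of the retained vertices is to be minimized.

**The exponent.** Our value of $r$ is dictated by Section 3.2, where the $O^*(r^{36})$ classes must fit into a budget of about $n/r^4$ cones per vertex. A cheaper way to replace shields would improve both theorems. We do not know whether near-linear time is possible in $\mathbb{R}^3$.

**Higher dimensions.** Lemma 3 fails in $\mathbb{R}^4$. Place $X$ and $Y$ on the unit circles of two orthogonal coordinate planes. The halfspace $\{z:\langle x+y,z\rangle\ge1\}$ contains $x$ and $y$ and none of the other points, so the complete bipartite graph is conflict-free. A subquadratic algorithm in four dimensions would need a different argument.
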